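# Short proofs of the quadratic lower bound for extensions of neighborly polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorini, Kaibel, Pashkovich and Theis proved that every extended formulation of a $k$-neighborly polytope with $n$ vertices has at least $\min\{n,\binom{k+2}{2}\}$ inequalities. We prove this by a single greedy ordering, with no induction and no case distinction. In half a page more we obtain $\min\{n,(k+1)^2\}$. The combinatorial core of this stronger bound is a conjecture of Erdős, Frankl and Füredi, recently proved by Hu and Zhang using a theorem of Stehlík on critical hypergraphs. We replace that theorem by elementary linear algebra and a one-line identity. We also give a short counting proof that the Birkhoff polytope has extension complexity $n^2$.

## 1. Introduction

Let $P$ be a polytope of dimension at least 1. An *extended formulation of size $t$* consists of a polyhedron
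$$Q=\{y\in L:\ s_1(y)\ge 0,\dots,s_t(y)\ge0\}$$
and an affine map $\pi$ with $\pi(Q)=P$. Here $L$ is a finite-dimensional affine space and the $s_i$ are affine functions. The least possible size is the *extension complexity* $\operatorname{xc}(P)$.

A *rectangle* of a 0/1 matrix $M$ is an all-ones submatrix, and $\operatorname{rc}(M)$ is the least number of rectangles covering all ones of $M$. For $1\le k<n$, let $M_{n,k}$ have a row for each $k$-subset $F\subseteq[n]$, a column for each $v\in[n]$, and entry 1 exactly when $v\notin F$.

A polytope is *$k$-neighborly* if every $k$ of its vertices form the vertex set of a proper face. A $d$-polytope is *neighborly* if it is $\lfloor d/2\rfloor$-neighborly. We take the concluding result of [6] as its main theorem, and state it with the explicit bound obtained in the proof there.

**Theorem 1** ([6, Proposition 5.16]). *Let $1\le k<n$. Then*
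$$\operatorname{rc}(M_{n,k})\ \ge\ \min\Big\{n,\binom{k+2}{2}\Big\},$$
*and the same lower bound holds for $\operatorname{xc}(P)$ if $P$ is $k$-neighborly with $n$ vertices. In particular, a neighborly $d$-polytope with $\Omega(d^2)$ vertices has extension complexity $\Omega(d^2)$.*

We also prove the following stronger form. Its matrix part is equivalent to the theorem of Hu and Zhang [7].

**Theorem 2.** *Theorem 1 holds with $(k+1)^2$ in place of $\binom{k+2}{2}$.*

### Previous proofs

The proof in [6] passes from formulations to rectangles through Yannakakis' factorization theorem [12]. It then normalizes the cover, separates the vertices that have a one-column rectangle, disposes of a degenerate case, and counts.

The matrix bound in Theorem 1 is equivalent to an older bound of Bassalygo on cover-free families, reported in [2]; see also [3]. The simplest earlier proof I know is the standard proof of that bound (see [10]). It is an induction on $k$, with a case distinction according to whether every set has a private element. It also needs the lemma that deleting a set together with its elements turns a $k$-cover-free family into a $(k-1)$-cover-free one.

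Erdős, Frankl and Füredi [3] conjectured in 1985 that $\binom{k+2}{2}$ can be replaced by $(k+1)^2$. Shangguan and Ge [11] obtained $\frac{15+\sqrt{33}}{24}k^2$. In 2026, Huang and Liu [8] obtained $k^2+k+2$, and Hu and Zhang [7] proved the conjecture. Both 2026 proofs rely on a theorem of Stehlík on connected critical hypergraphs [7, Lemma 2.1]. For $n$ much larger than $k^2$, bounds of order $k^2\log n/\log k$ are known [1].

### What is new

The statements in this paper are known. To my knowledge, the following three proofs are new.

1. **Theorem 1 (Section 3).** We order the sets greedily and look only at the last one. The sum $(k+1)+k+\dots+1$ is the same as in the earlier proofs. The induction, the deletion lemma, the normalization and the case distinctions are no longer needed.

2. **Theorem 2 (Section 4).** We give a direct proof of Hu and Zhang's weighted covering inequality. It needs neither Stehlík's theorem nor their reduction to critical connected hypergraphs. The deduction of Theorem 2 from that inequality is theirs.

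3. **The Birkhoff polytope (Section 5).** The inequality $q\,(n-q)!\le(n-1)!$ replaces the construction and verification of a fooling set in [6].

For completeness we also prove the other two theorems announced in the abstract of [6]: the bound for cubes (Section 5) and the exact factorization theorem (Section 6). I claim no simplification of these two over the shortest known proofs.

The proof of Theorem 1 is contained in Sections 2 and 3. No proof below relies on a result from the references.

## 2. From formulations to rectangles

This step is standard. As in Kaibel and Weltge [9], we bypass the factorization theorem. Fix an extended formulation as above.

**Lemma 3.** *Let $g$ be an affine function that is nonnegative on $Q$, vanishes on a nonempty finite set $Z\subseteq Q$, and is positive at $y\in Q$. Then some $s_i$ also vanishes on $Z$ and is positive at $y$.*

*Proof.* Suppose not, and let $z$ be the barycenter of $Z$. Every $s_i$ that vanishes at $z$ vanishes on $Z$, and hence at $y$. So $y'=z+\varepsilon(z-y)$ lies in $Q$ for small $\varepsilon>0$. But $g(y')=-\varepsilon g(y)<0$. ∎

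Let $M$ be any *non-incidence matrix* of $P$: its rows are some nonempty faces $F$, its columns are some vertices $v$, and the entry is 1 exactly when $v\notin F$. Then
$$\operatorname{rc}(M)\le \operatorname{xc}(P).\tag{1}$$
Indeed, lift each vertex $v$ of $P$ to a point $y_v\in Q$, and consider the $t$ rectangles
$$\{F:\ s_i(y_u)=0\text{ for all vertices }u\text{ of }F\}\times\{v:\ s_i(y_v)>0\}.$$
If $v\notin F$ and the valid inequality $f\ge0$ defines $F$, then Lemma 3 with $g=f\circ\pi$ shows that one of them contains $(F,v)$.

A $k$-neighborly polytope with $n$ vertices has $M_{n,k}$ as a non-incidence matrix. So it suffices to prove Theorems 1 and 2 for this matrix.

## 3. Proof of Theorem 1

Take a cover of $M_{n,k}$ by $t<n$ rectangles. We must show that $t\ge\binom{k+2}{2}$.

Let $A_v\subseteq[t]$ be the set of rectangles that use column $v$. The rectangle covering an entry $(F,v)$ belongs to $A_v$ and to no $A_u$ with $u\in F$. Hence the family is *$k$-cover-free*:
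$$\text{no }A_v\text{ is contained in the union of }k\text{ or fewer of the others.}\tag{2}$$

List the sets greedily as $A_1,\dots,A_n$, each time taking a remaining set with the most new elements. Say that $A_j$ brings $a_j$ new elements. The last set was available at every step, so
$$|A_n\setminus(A_1\cup\dots\cup A_{j-1})|\le a_j\qquad(1\le j\le n).\tag{3}$$
Since $\sum_j a_j\le t<n$, some $a_j$ is zero, so every element of $A_n$ lies in another set. By (3), for every $j$ we can therefore cover $A_n$ with $A_1,\dots,A_{j-1}$ and at most $a_j$ further sets, one for each missing element. Now (2) gives $j-1+a_j\ge k+1$, and so
$$t\ \ge\ a_1+\dots+a_{k+1}\ \ge\ (k+1)+k+\dots+1=\binom{k+2}{2}.\qquad∎$$

## 4. Proof of Theorem 2

The following lemma is an additive form of [7, Lemma 2.2], which is recovered by scaling the weights optimally.

**Lemma 4.** *Let $B_1,\dots,B_m$ be sets with positive weights $w_1,\dots,w_m$, and let $X$ be a finite subset of their union. Put $w(x)=\sum_{i:\,x\in B_i}w_i$ and*
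$$\Phi=\sum_{i=1}^m w_i+\sum_{x\in X}\frac1{w(x)}.$$
*Then $X$ can be covered by at most $\Phi/2$ of the sets.*

*Proof.* We use induction on $m$. If $m=0$, then $X$ is empty and there is nothing to prove.

Suppose $m>|X|$. Then there is a nontrivial relation $\sum_i\lambda_i\mathbf 1_{B_i\cap X}=0$. Choose its sign so that $\sum_i\lambda_i\ge0$; in particular, some $\lambda_i$ is positive. Replace each $w_i$ by $w_i-\varepsilon\lambda_i$, increasing $\varepsilon$ from 0 until some weight vanishes. This preserves $w(x)$ for every $x\in X$ and does not increase $\Phi$. Discard the sets of weight zero and apply induction.

Suppose $1\le m\le|X|$. Deleting $B_i$ from the family and its elements from $X$ lowers $\Phi$ by exactly
$$c_i=w_i+\sum_{x\in B_i\cap X}\frac1{w(x)}.$$
Exchanging the order of summation gives $\sum_i w_ic_i=\sum_i w_i^2+|X|$. Hence
$$\sum_i w_i(c_i-2)=\sum_i(w_i-1)^2+|X|-m\ \ge\ 0,$$
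so $c_i\ge2$ for some $i$. Take this $B_i$, and by induction cover $X\setminus B_i$ with at most $\Phi/2-1$ of the other sets. ∎

*Proof of Theorem 2* (following [7]). Let $A_1,\dots,A_n\subseteq[t]$ satisfy (2), with $t<n$, and put $r=k+1$. The incidence vectors of the sets are linearly dependent, so
$$\sum_{i\in I}\alpha_i\mathbf 1_{A_i}=\sum_{j\in J}w_j\mathbf 1_{A_j}$$
with positive coefficients and disjoint index sets $I,J$, not both empty. Write $w(x)$ for the common value of the two sides at $x$. After exchanging sides and scaling, we may assume that $\sum_i\alpha_i=r\ge\sum_jw_j$.

Each $A_i$ with $i\in I$ is covered by the sets indexed by $J$, and by (2) at least $r$ of them are needed. Lemma 4 with $X=A_i$ gives
$$\sum_{x\in A_i}\frac1{w(x)}\ \ge\ 2r-\sum_jw_j\ \ge\ r.$$
Multiplying by $\alpha_i$ and summing over $I$, we get
$$r^2\ \le\ \sum_{i\in I}\alpha_i\sum_{x\in A_i}\frac1{w(x)}\ =\ |\{x:\ w(x)>0\}|\ \le\ t.\qquad∎$$

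**Remark.** For the matrix, $(k+1)^2$ cannot be increased when $q=k+1$ is a prime power [3]. The $n=q^2+q$ lines $A_v$ of an affine plane of order $q$ satisfy (2). Its $q^2$ points $x$ therefore give a cover of $M_{n,k}$ by the rectangles $\{F: x\notin\bigcup_{u\in F}A_u\}\times\{v:x\in A_v\}$.

## 5. The Birkhoff polytope and the cube

**Theorem 5** ([6, Propositions 5.9 and 5.10]). *For $n\ge4$, the polytope of doubly stochastic $n\times n$ matrices has extension complexity $n^2$. Every combinatorial $d$-cube has extension complexity $2d$.*

The count below for the cube is the second proof given in [6]. The new observation is that the same count settles the Birkhoff polytope.

*Proof.* The defining inequalities give the upper bounds. For the lower bounds we use (1).

For the Birkhoff polytope, take the $n^2$ faces $x_{ij}=0$ as rows and the permutation matrices as columns. Row $(i,j)$ has a one in column $\sigma$ exactly when $\sigma(i)=j$, so there are $n^2(n-1)!$ ones. A nonempty rectangle with $q$ rows prescribes $q$ values of $\sigma$. Thus $q\le n$, and the number of its entries is at most
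$$q\,(n-q)!\le(n-1)!.$$
This inequality is an equality for $q=1$. For $2\le q\le n-1$ the left side is at most $(n-1)(n-2)!$. For $q=n$ it reads $n\le(n-1)!$, which holds for $n\ge4$. So at least $n^2$ rectangles are needed.

For the cube, take all facets and all vertices. There are $2d\cdot2^{d-1}$ ones. A nonempty rectangle with $q$ rows prescribes $q$ coordinates, so it has at most $q\,2^{d-q}\le2^{d-1}$ entries. So at least $2d$ rectangles are needed. ∎

## 6. The factorization theorem

This theorem was not needed above, but it too follows from Lemma 3. The usual proof uses Farkas' lemma; see [4, 6]. Ours uses the repeated subtraction familiar from the Birkhoff–von Neumann theorem.

**Theorem 6** ([12]; in this exact form [6, Theorem 2.6]). *Let*
$$P=\{x:\ f_1(x)\ge0,\dots,f_m(x)\ge0\}=\operatorname{conv}\{v_1,\dots,v_n\}$$
*have dimension at least 1, where the $f_a$ are affine. Let $S=(f_a(v_b))_{a,b}$ be the slack matrix. Then $\operatorname{xc}(P)$ is the least $t$ for which $S=TU$ with $T\in\mathbb R_{\ge0}^{m\times t}$ and $U\in\mathbb R_{\ge0}^{t\times n}$.*

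*Proof.* Given $S=TU$, use the standard system $(f_a(x))_a=Ty$, $y\ge0$ (see [5]). It has $t$ inequalities. Its projection to $x$ lies in $P$ because $T\ge0$, and it contains each $v_b$, with $y$ the $b$-th column of $U$. So the projection is $P$.

Conversely, choose a formulation of size $t=\operatorname{xc}(P)$ with $\dim L$ minimal. We first show that $Q$ is bounded. Otherwise $Q$ contains a ray, with direction $\rho$ say, and $\pi$ is constant along $\rho$ because $P$ is bounded. Drop the inequalities whose $s_i$ strictly increases along $\rho$. The image is unchanged, since any point satisfying the other inequalities can be moved along $\rho$ into $Q$. The new polyhedron is invariant under translation along $\rho$. Cutting it with a hyperplane transversal to $\rho$ keeps the image and lowers $\dim L$, a contradiction.

Thus $Q$ is the convex hull of its finite vertex set $W$. We claim that every affine function $g$ that is nonnegative on $Q$ agrees on $Q$ with a nonnegative combination of the $s_i$.

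If $g(y)>0$ for some $y\in W$, Lemma 3 gives an $s_i$ that is positive at $y$ and vanishes at all zeros of $g$ in $W$. (If there are no such zeros, take any $s_i$ that is positive at $y$. One exists, since otherwise $Q$ would be a bounded cone with apex $y$, hence a point.) Subtract from $g$ the largest multiple of $s_i$ that keeps it nonnegative on $W$. This keeps the old zeros in $W$ and creates a new one. After at most $|W|$ steps the remainder vanishes on $Q$, which proves the claim.

So $f_a\circ\pi=\sum_iT_{ai}s_i$ on $Q$ for some $T\ge0$. Lift each $v_b$ to a point $y_b\in Q$ and put $U_{ib}=s_i(y_b)\ge0$. Then $S=TU$. ∎
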